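\documentclass{article}
\usepackage{amssymb,mathrsfs,amsmath,amsthm}

\newcommand{\scru}{\mathscr{U}}
\newcommand{\scrv}{\mathscr{V}}
\newcommand{\scrw}{\mathscr{W}}
\newcommand{\scrp}{\mathscr{P}}
\newcommand{\scre}{\mathscr{E}}
\newcommand{\spu}{\pi^{Sp}(\mathscr{U},x_0)}
\newcommand{\spx}{\pi^{Sp}(X,x_0)}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Spanier groups, the first shape group, and removable singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brazas and Fabel proved that the Spanier group of a locally path connected, paracompact Hausdorff space is the kernel of the homomorphism from its fundamental group to its first shape group. We determine the compact sets on which local path connectivity may be allowed to fail. For compact metric spaces these are exactly the compacta satisfying a crossing condition for singular squares. They include all compacta of dimension at most one and some of every finite dimension. For arbitrary paracompact Hausdorff spaces they are exactly the zero-dimensional compacta.
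\end{abstract}

\section{Introduction}

There are two natural senses in which a loop in a space $X$ can be negligible. Its class may lie in the kernel of the homomorphism $\Psi_X:\pi_1(X,x_0)\to\check\pi_1(X,x_0)$ to the first shape group, so that no map to a polyhedron detects it. Or its class may lie in the Spanier group $\spx$ of \cite{FRVZ,Sp}, so that it factors into conjugates of arbitrarily small loops. One always has $\spx\subseteq\ker\Psi_X$ \cite[Proposition 4.8]{FZ07}.

Brazas and Fabel raised the question of when the two groups agree, and proved that they do if $X$ is paracompact Hausdorff and locally path connected \cite[Theorem 6.1]{BF}. Aceti and Brazas \cite{AB} extended this theorem to $\pi_n$ for $LC^{n-1}$ spaces. In degree one their hypothesis is again local path connectivity at every point. Without that hypothesis, equality is known for one-dimensional compacta \cite{EK} and for subsets of closed surfaces \cite{FZ05}, where both groups are trivial. It fails for the continuum $Z\subset\mathbb R^3$ of \cite{FRVZ}, which is locally path connected outside a cylinder (see \cite[Section 6]{BF}).

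We ask how large the \emph{singular set} $B(X)$, the set of points at which $X$ is not locally path connected, can be. The answer involves the following property. Call a compact subset $A$ of the Hilbert cube \emph{thin} if, for each $\epsilon>0$, it has a neighborhood $N$ such that every singular square in the cube contains a path of diameter less than $\epsilon$ that either joins two opposite sides or joins the boundary of the square to the complement of $N$. Our main result is Theorem \ref{main}:

\medskip
\emph{Let $X$ be paracompact Hausdorff. If every point of $B(X)$ has a compact metrizable neighborhood in $X$, and every compact subset of $B(X)$ is thin, then $\ker\Psi_X=\spx$.}
\medskip

The theorem of Brazas and Fabel is the case $B(X)=\emptyset$. We do not assume that $B(X)$ is closed, and it may be dense. A compactum is thin whenever its cohomological dimension is at most one for some nonzero coefficient group. Consequently:

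\medskip
\emph{If $X$ is a locally compact metrizable space and $\dim B(X)\leq1$, then $\ker\Psi_X=\spx$.}
\medskip

The singular set may also be a Pontryagin surface, or a compactum of arbitrarily large dimension whose rational dimension is one. Thinness is moreover the exact condition, as Theorem \ref{removable} shows:

\medskip
\emph{A compactum $A$ is thin if and only if $\ker\Psi_X=\spx$ for every path connected compactum $X\supseteq A$ that is locally path connected outside $A$.}
\medskip

If $X$ is allowed to be any paracompact Hausdorff space, the same statement holds with ``zero-dimensional'' in place of ``thin'' (Theorems \ref{zerodim} and \ref{zeroconverse}). These results characterize the singular sets that are always harmless. An individual space with a larger singular set, such as a cone, may of course still satisfy the equality.

The proofs in \cite{AB,BF} find, for each open cover $\scru$, a single map to a nerve whose kernel lies in the Spanier group of $\scru$. No such map need exist in our setting. For instance, the suspension of a convergent sequence has a cover by two open cones with trivial Spanier group, while every map to a polyhedron kills the loop formed by two sufficiently close meridians. We therefore treat one loop at a time. As in \cite{BF}, a null-homotopy in a nerve gives a triangulated disc whose vertices are points of $X$. We alter this disc at finitely many scales so that it never penetrates deeply into the singular set. A compactness argument then shows that its edges can be realized by small paths.

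The paper is organized in the following way. Section 2 fixes notation and describes the two groups in terms of triangulated discs. Section 3 introduces thin compacta and compares thinness with cohomological dimension. Section 4 contains the combinatorial operation on discs, and Section 5 uses it to prove the main theorem. In Section 6 we build a counterexample around every compactum that is not thin. Section 7 treats spaces that need not be locally compact or metrizable near their singular sets.

\section{Preliminaries and definitions}

The letter $X$ always denotes a path connected space with basepoint $x_0$. A \emph{compactum} is a compact metrizable space, $I=[0,1]$, and $Q$ is the Hilbert cube, regarded as a compact convex subset of Hilbert space. We say $X$ is \emph{locally path connected at $x$} if every neighborhood of $x$ contains a path connected, not necessarily open, neighborhood of $x$. The set of points where this fails is $B(X)$.

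A set is \emph{$\scru$-small} if it lies in a member of the cover $\scru$. Recall that an open cover of a paracompact Hausdorff space has an open star refinement, and is refined by the unit balls of some continuous pseudometric \cite{Eng}.

\subsection{Spanier groups and the shape kernel}

For an open cover $\scru$, the group $\spu$ is generated by the classes $[\alpha*\beta*\overline\alpha]$, where $\alpha$ is a path starting at $x_0$ and $\beta$ is a loop with $\scru$-small image. The intersection of these groups is $\spx$.

A class belongs to $\ker\Psi_X$ exactly when it is killed by the canonical maps from $X$ to the nerves of all normal open covers, or equivalently by all maps from $X$ to polyhedra \cite{MS}. Here $p:X\to|N(\scrw)|$ is \emph{canonical} if the preimage of the open star of each vertex $W\in\scrw$ lies in $W$. Open stars are contractible, which gives the inclusion $\spx\subseteq\ker\Psi_X$.

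\subsection{Triangulated discs and fillings}

Let $D$ be a finitely triangulated disc with vertex set $V$, and let $\partial V$ be the set of boundary vertices. We often identify an edge or an edge path with its set of vertices. Consecutive vertices of an edge path may coincide. Connectedness and components of subsets of $V$ refer to induced subgraphs of the $1$-skeleton. The \emph{rim} of $H\subseteq V$ is the set of vertices outside $H$ that are adjacent to $H$. A \emph{quadrilateral} is a closed edge path divided into four consecutive edge paths, called its \emph{sides}.

The following form of unicoherence is well known; see \cite{Ti}.

\begin{lemma}\label{rim}
If $H$ and $V\setminus H$ are connected, then the rim of $H$ is connected.
\end{lemma}

\begin{proof}
Suppose the rim is the disjoint union of nonempty sets $S,S'$ with no edge between them. Every triangle contains an even number of edges joining $H$ to $S$, so these edges form a cocycle modulo $2$. It takes the value $1$ on an edge loop that leaves $H$ once, through $S$, and returns through $S'$. This contradicts $H^1(D;\mathbb Z/2)=0$.
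\end{proof}

\begin{definition}
A \emph{filling} of a loop $\gamma:S^1\to X$ is a triangulation $D$ of the unit disc, having the basepoint as a vertex, together with a function $f:V\to X$ that agrees with $\gamma$ on $\partial V$. It is \emph{$\scrv$-fine} if $\{f(v),f(w)\}$ is $\scrv$-small for every edge $vw$, and $\gamma$ maps each $1$-simplex of $S^1$ onto a $\scrv$-small set.
\end{definition}

The next two lemmas isolate ideas from \cite[Section 5]{BF}.

\begin{lemma}\label{fill}
If $X$ is paracompact Hausdorff and $[\gamma]\in\ker\Psi_X$, then $\gamma$ has a $\scrv$-fine filling for every open cover $\scrv$.
\end{lemma}

\begin{proof}
Take a star refinement $\scrw$ of $\scrv$ and a canonical map $p:X\to|N(\scrw)|$. Extend $p\gamma$ over the disc. Triangulate so finely that the closed star of each vertex $v$ is mapped into the open star of some $W_v\in\scrw$. Then $W_v\cap W_w\neq\emptyset$ for adjacent $v,w$, and $\gamma$ maps each boundary $1$-simplex at $v$ into $W_v$. Choose $f(v)\in W_v$, with $f(v)=\gamma(v)$ on $\partial V$.
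\end{proof}

Given an open cover $\scru$ of a paracompact Hausdorff space $X$, fix a continuous pseudometric $d_0$ such that all sets of $d_0$-diameter at most $30$ are $\scru$-small. Call a set \emph{good} if any two of its points are joined in $X$ by a path of $d_0$-diameter at most $1$, and put
\begin{equation}\label{F}
F=\{x\in X: x\text{ has no good neighborhood}\}.
\end{equation}
The set $F$ is closed in $X$ and is contained in $B(X)$.

\begin{lemma}\label{net}
Let $f$ be a filling of $\gamma$. Suppose that $\gamma$ maps each boundary $1$-simplex to a set of $d_0$-diameter at most $10$, and that for every edge $vw$ a path of $d_0$-diameter at most $10$ joins $f(v)$ to $f(w)$. Then $[\gamma]\in\spu$.
\end{lemma}

\begin{proof}
The paths extend $\gamma$ over the $1$-skeleton of $D$ so that the boundary of each triangle has $\scru$-small image. Path conjugates of these boundaries generate the fundamental group of the $1$-skeleton.
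\end{proof}

\section{Thin compacta and their properties}

\begin{definition}\label{thin}
A compactum $A$ is \emph{thin} if it can be embedded in $Q$ with the following property. For every $\epsilon>0$ there is a neighborhood $N$ of $A$ in $Q$ such that, for every map $\phi:I^2\to Q$, some path $\lambda$ in $I^2$ with $\diam\phi(\lambda(I))<\epsilon$ either
\begin{enumerate}
\item joins two opposite sides of $I^2$, or
\item joins $\partial I^2$ to $\phi^{-1}(Q\setminus N)$.
\end{enumerate}
\end{definition}

Constant paths are allowed. Closed subsets of thin compacta are clearly thin. We will see in Remark \ref{embedding} that the choice of embedding is immaterial.

When the condition fails, the squares that witness the failure may be very wild. The next lemma gives all of them coordinates in a single finite-to-one extension of $Q$.

\begin{lemma}\label{lift}
Suppose that a compactum $A\subseteq Q$ does not have the property in Definition \ref{thin}. Let $N_1\supseteq N_2\supseteq\cdots$ be closed neighborhoods of $A$ with intersection $A$. There are a set $L\subseteq Q\times I^3$, which is the union of the graphs of finitely many maps $Q\to I^3$, and maps $\Phi_n=(\phi_n,x_n,y_n,z_n):I^2\to L$ such that
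\begin{enumerate}
\item $x_n(0,s)=y_n(s,0)=0$ and $x_n(1,s)=y_n(s,1)=1$ for $s\in I$;
\item $z_n=1$ on $\partial I^2$, and $z_n=0$ on $\phi_n^{-1}(Q\setminus N_n)$;
\item if $(q,x,y,z)\in L$ and $z\leq1/2$, then $x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For some $\epsilon>0$ and every $n$, there is a map $\phi_n:I^2\to Q$ admitting no path as in Definition \ref{thin} with $N=N_n$. Cover $Q$ by open sets $U_1,\dots,U_m$ of diameter less than $\epsilon$, and take a partition of unity $\theta_1,\dots,\theta_m$ with $\operatorname{supp}\theta_i\subseteq U_i$. For $S\subseteq\{1,\dots,m\}$ put $\theta_S=\sum_{i\in S}\theta_i$. Let $L_0$ be the union of the graphs of all triples $(\theta_S,\theta_{S'},\theta_{S''})$.

Suppose that $C_0,C_1\subseteq I^2$ are not joined by any path whose $\phi_n$-image has diameter less than $\epsilon$. Let $\chi_i$ be the characteristic function of the union of those components of $\phi_n^{-1}(U_i)$ that meet $C_1$. These components are open and path connected, and they miss $C_0$. Hence
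\[
w\longmapsto\sum_i\chi_i(w)\,\theta_i(\phi_n(w))
\]
is continuous, equals $0$ on $C_0$, and equals $1$ on $C_1$. Its value at each $w$ is $\theta_S(\phi_n(w))$ for some $S$.

Apply this construction to the left and right sides, to the bottom and top sides, and to the pair $\phi_n^{-1}(Q\setminus N_n)$, $\partial I^2$. We obtain maps $I^2\to L_0$ satisfying (1) and (2). To arrange (3), compose with
\[
(q,x,y,z)\longmapsto(q,\,x\max\{0,2z-1\},\,y,\,z)
\]
and let $L$ be the image of $L_0$.
\end{proof}

For an abelian group $G$, the inequality $\dim_GA\leq1$ means that $\check H^2(A,C;G)=0$ for all closed $C\subseteq A$. One has $\dim_GA\leq\dim A$, and the cohomological dimension of a finite union of compacta is the maximum of their cohomological dimensions \cite[Section 1]{Dr}.

\begin{theorem}\label{cohdim}
If $A$ is a compactum and $\dim_GA\leq1$ for some abelian group $G\neq0$, then $A$ is thin. In particular, every compactum of dimension at most one is thin.
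\end{theorem}

\begin{proof}
Suppose that $A$ is not thin, and apply Lemma \ref{lift}. For $C\subseteq Q$ write $L_C=L\cap(C\times I^3)$. Define $g:L\to I^2$ by $g(q,x,y,z)=(x,y)$, and let $K=g^{-1}(\partial I^2)$. Properties (1)--(3) show that $\Phi_n$ maps $(I^2,\partial I^2)$ into $(L_{N_n}\cup K,K)$. The composite $g\Phi_n$ preserves each side of the square, so it is linearly homotopic to the identity as a map of pairs. Thus
\[
g^*:G\cong\check H^2(I^2,\partial I^2;G)\longrightarrow\check H^2(L_{N_n}\cup K,K;G)
\]
is injective for every $n$. By continuity and excision, $G$ injects into $\check H^2(L_A,L_A\cap K;G)$. Hence $\dim_GL_A\geq2$. Since $L_A$ is a finite union of copies of $A$, we get $\dim_GA\geq2$.
\end{proof}

\begin{example}
The Pontryagin surfaces are two-dimensional and have rational dimension one. More generally, there are compacta of rational dimension one in every positive finite dimension \cite{Dr}. All of them are thin.

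In the other direction, suppose that $A$ contains a simple closed curve that is null-homotopic in $A$. A null-homotopy is a square in $A$ whose opposite sides have disjoint images, so $A$ is not thin. In particular, a compact polyhedron is thin if and only if its dimension is at most one.
\end{example}

We will use thinness in the following discrete form.

\begin{lemma}\label{discrete}
Let $d$ be a continuous pseudometric on $X$ and let $A\subseteq X$ be a thin compactum. Suppose that $M=\{x:d(x,A)\leq1\}$ is compact and that $d$ is a metric on $M$. For each $\epsilon>0$ there is $\delta\in(0,1/2)$ such that $N=\{x:d(x,A)<\delta\}$ has the following property.

Let $f:V\to X$ be a function on the vertices of a triangulated disc such that $d(f(v),f(w))<\delta$ for every edge $vw$ with $f(v)\in N$. Then for every quadrilateral there is an edge path starting on it, with $f$-image of diameter less than $\epsilon$, that either joins two opposite sides or ends outside $f^{-1}(N)$.
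\end{lemma}

\begin{proof}
We may assume $A\neq\emptyset$. Extend an embedding $A\to Q$ as in Definition \ref{thin} to a function $g:X\to Q$ whose restriction to $M$ is continuous. By compactness, there is $\eta\in(0,1)$ such that $d(x,y)<\epsilon$ whenever $x,y$ are within $\eta$ of $A$ and $\|g(x)-g(y)\|<4\eta$. Let $O$ be the neighborhood of $g(A)$ that Definition \ref{thin} provides for $\eta$. Choose $\sigma\in(0,\eta)$ so that $O$ contains the $2\sigma$-neighborhood of $g(A)$. Finally, choose $\delta<\eta/2$ so that points of $M$ at distance less than $\delta$ have $g$-images at distance less than $\sigma$.

Extend $gf$ linearly to $\phi:D\to Q$. If $f(v)\in N$, then $\phi$ maps the closed star of $v$ into the open $\sigma$-ball about $gf(v)$, and hence into $O$. Regard the quadrilateral as a map $\partial I^2\to D$ and extend it over $I^2$. Thinness gives a path $\lambda$ in $D$, starting on the quadrilateral and with $\diam\phi(\lambda(I))<\eta$, that joins opposite sides or ends outside $\phi^{-1}(O)$.

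Cover $\lambda$ by successive open stars. This gives an edge path $v_0,\dots,v_m$ such that the open star of each $v_i$ meets $\lambda$, and those of $v_0,v_m$ contain $\lambda(0),\lambda(1)$ respectively. If an endpoint of $\lambda$ lies on a side, then so does the corresponding vertex. If $\lambda$ ends outside $\phi^{-1}(O)$, then $f(v_m)\notin N$.

Stop the edge path at its first vertex outside $f^{-1}(N)$, if there is one. If this vertex is $v_0$, we are done. Otherwise the $f$-image of the resulting path lies within $2\delta<\eta$ of $A$, and its $gf$-image has diameter less than $\eta+3\sigma<4\eta$. Its $f$-image therefore has diameter less than $\epsilon$.
\end{proof}

\section{Quadrilaterals and retractions of discs}

This section is combinatorial. Fix a triangulated disc and a family of connected subsets of $V$, called \emph{links}, that includes all edges. Let $\ell(v,w)$ be the least $m$ for which there are vertices $v=v_0,\dots,v_m=w$ with each consecutive pair in a common link. Then $\ell$ is a metric on $V$, and its balls are connected. All distances in this section refer to $\ell$.

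\begin{definition}
A set $E$ with $\partial V\subseteq E\subseteq V$ is an \emph{exit set} if every quadrilateral either has two opposite sides at distance at most $1$ from each other, or is at distance at most $1$ from $E$.
\end{definition}

We show that the parts of the disc far from an exit set can be cut off along small necks. The use of distance spheres and bottlenecks is borrowed from the theory of quasi-trees \cite{GP,Ma}.

\begin{lemma}\label{retract}
For every family $\scre$ of exit sets, there is a function $r:V\to V$ fixing $\partial V$ pointwise such that
\begin{enumerate}
\item $\ell(r(v),E)\leq11$ for all $v\in V$ and $E\in\scre$;
\item for each edge $vw$, either $r$ fixes both $v$ and $w$, or there are $E\in\scre$ and $u\notin E$ with $\ell(u,r(v))\leq11$ and $\ell(u,r(w))\leq11$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=\ell(\cdot,\partial V)$. Fix $E\in\scre$, put $h=\ell(\cdot,E)$, and consider a vertex $z$ with $h(z)\geq12$.

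We first find a neck separating $z$ from $\partial V$. Let $Z$ be the component of $\{h\geq4\}$ containing $z$, and let $Z^+=\{v:\ell(v,Z)\leq2\}$. The set $Z^+$ is connected, and $h\geq2$ on it. Let $O$ be the component of $V\setminus Z^+$ containing $\partial V$, and let $S$ be the rim of $O$. Since $V\setminus O$ is connected, so is $S$, by Lemma \ref{rim}. Every vertex of $S$ is at distance exactly $2$ from $Z$.

For $v\in S$, use a chain of two links to obtain an edge path $\lambda_v$ from $v$ to $Z$ that lies in $Z^+$ and within distance $2$ of $v$. Just before it first enters $Z$, this path has a vertex with $h\leq3$. Thus $h\leq5$ on $S$, and $\ell(z,S)\geq7$.

Given $v,w\in S$, form a quadrilateral from a path in $S$ from $v$ to $w$, the path $\lambda_w$, a path in $Z$, and the reverse of $\lambda_v$. It is at distance at least $2$ from $E$, and its first and third sides are at distance at least $2$ from each other. Therefore $\ell(\lambda_v,\lambda_w)\leq1$. It follows that $\diam S\leq5$.

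Necks obtained in this way may overlap, so we replace them by level sets of $t$. Let $s$ be the maximum of $t$ on $S$. For $v\notin O$, some link in a shortest chain from $v$ to $\partial V$ meets $S$. Hence
\begin{equation}\label{neck}
t(v)\geq\ell(v,S)+\min_St-1\geq\ell(v,S)+s-6.
\end{equation}
In particular $t(z)>s$. Let $H(E,z)$ be the component of $\{t>s\}$ containing $z$. It misses $S$, so neither it nor its rim meets $O$. On its rim $t\leq s$, and \eqref{neck} gives $\ell(\cdot,S)\leq6$ there. The rim therefore lies within distance $11$ of any vertex $u\in S$. Note that $u\notin E$.

Now let $E$ and $z$ vary. All the sets $H(E,z)$ are components of superlevel sets of the one function $t$, so any two that meet or are adjacent are nested. The maximal ones are thus disjoint and mutually nonadjacent, and they miss $\partial V$. Let $r$ send each maximal set to one vertex of its rim, and let $r$ fix all other vertices. The image of $r$ misses every $H(E,z)$, which proves (1). An edge that meets a maximal set is sent into the rim of that set, which proves (2).
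\end{proof}

\section{Spaces with thin singular sets}

\begin{theorem}\label{main}
Let $X$ be paracompact Hausdorff. Suppose that every point of $B(X)$ has a compact metrizable neighborhood in $X$, and that every compact subset of $B(X)$ is thin. Then $\ker\Psi_X=\spx$.
\end{theorem}

The proof occupies the four subsections below. Fix a loop $\gamma$ with $[\gamma]\in\ker\Psi_X$ and an open cover $\scru$, and take $d_0$ and $F$ as in \eqref{F}. We must show that $[\gamma]\in\spu$.

\subsection{A sequence of scales}

Choose a locally finite family of open sets $O_i$ with compact metrizable closures, and compact sets $K_i\subseteq O_i$ that cover $F$. Give the one-point compactification of $O_i$ a metric in which $K_i$ is at distance more than $100$ from $\infty$. Pull it back to a pseudometric $d_i'$ on $X$ by sending $X\setminus O_i$ to $\infty$. Then $d=d_0+\sum_id_i'$ is a continuous pseudometric with $d\geq d_0$.

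Distances and diameters in $X$ now refer to $d$, unless $d_0$ is specified. Write $M(x,R)$ for the closed ball of radius $R$ about $x$. For $x\in F$, the ball $M(x,100)$ is compact and $d$ is a metric on it.

Let $J$ be a maximal subset of $F$ whose points have mutual distances at least $1$. Every point of $F$ is within distance $1$ of a point of $J$. By compactness of the balls, a set of diameter at most $10$ meets only finitely many of the sets $M(j,12)$, $j\in J$.

For $j\in J$ and $k\geq1$, let $A_{j,k}$ be the set of points of $M(j,10)$ that have no path connected neighborhood in $X$ of diameter at most $2^{-k}$. This is a compact subset of $B(X)$, so it is thin.

We define open covers $\scrv_k$ whose members have diameter at most $2^{-k}$. Choose $\scrv_1$ so that each of its members is good or meets $F$. Given $\scrv_k$, make the following choices in order.
\begin{enumerate}
\item[(a)] By repeated star refinement, choose an open cover $\scrw_k$ such that the union of any chain of at most $22$ of its members, with consecutive members intersecting, is $\scrv_k$-small.

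\item[(b)] For each $j$, choose $\epsilon\in(0,1)$ so that subsets of $M(j,12)$ of diameter less than $\epsilon$ are $\scrw_k$-small. Let $\delta_{j,k}$ and $N_{j,k}$ be given by Lemma \ref{discrete} for $A_{j,k}$ and this $\epsilon$. Note that $N_{j,k}\subseteq M(j,11)$.

\item[(c)] Put $Y_{j,k}=M(j,10)\setminus N_{j,k}$ and $Y_k=\bigcup_jY_{j,k}$. Cover each compact set $Y_{j,k}$ by the interiors of finitely many path connected sets that meet it and have diameter at most $2^{-k}$. Also subdivide $\gamma$ into finitely many paths of diameter at most $2^{-k}$. Let $\scrp_k$ consist of all these sets, for all $j$, and the images of these paths. A set of diameter at most $10$ meets only finitely many members of $\scrp_k$.

\item[(d)] Choose an open refinement $\scrv_{k+1}$ of $\scrw_k$, with members of diameter at most $2^{-k-1}$, such that every member meeting $M(j,12)$ has diameter less than $\delta_{j,k}$, and every member meeting $Y_k$ lies in a member of $\scrp_k$.
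\end{enumerate}
The last choice is possible because the balls $M(j,12)$ form a locally finite family and $Y_k$ is closed.

\subsection{Paths from chains of finite depth}

We define relations $\sim_m$ on each $\scrp_k$ by recursion on $m$, treating the families for different $k$ as disjoint. For $P,P'\in\scrp_k$, write $P\sim_0P'$ if $\diam(P\cup P')\leq5\cdot2^{-k}$. Write $P\sim_{m+1}P'$ if there are $R_0,\dots,R_l\in\scrp_{k+1}$, with $l\geq1$, such that
\begin{equation}\label{chain}
\begin{gathered}
P\cap R_0\neq\emptyset,\qquad R_0\sim_mR_1\sim_m\cdots\sim_mR_l,\qquad R_l\cap P'\neq\emptyset,\\
\diam(P\cup R_0\cup\dots\cup R_l\cup P')\leq5\cdot2^{-k}.
\end{gathered}
\end{equation}
By induction, $P\sim_{m+1}P'$ implies $P\sim_mP'$.

\begin{lemma}\label{depth}
For each $j\in J$ there is an integer $n_j\geq1$ with the following property. If $P,P'\in\scrp_1$ meet $M(j,5)$ and $P\sim_{n_j-1}P'$, then any $x\in P$ and $x'\in P'$ are joined by a path of diameter at most $10$.
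\end{lemma}

\begin{proof}
Write $P\sim P'$ if $P\sim_mP'$ for all $m$. On a finite subfamily of any $\scrp_k$, the relations $\sim_m$ agree with $\sim$ for large $m$. Choose $n_j$ so that $\sim_{n_j-1}$ agrees with $\sim$ on the finitely many members of $\scrp_1$ that meet $M(j,5)$. For a given $P\in\scrp_k$, only finitely many sets $R_i$ can occur in \eqref{chain}. So whenever $P\sim P'$, there is a chain \eqref{chain} with $\sim$ in place of $\sim_m$.

We now follow the classical construction of paths in a Peano continuum. We define functions $\alpha_k:I\to X$, each with finitely many nonoverlapping closed intervals called \emph{gaps}. For a gap $[a,b]$, the function $\alpha_k$ is constant on $[a,b)$, and there are $P\sim P'$ in $\scrp_k$ with $\alpha_k(a)\in P$ and $\alpha_k(b)\in P'$. The only discontinuities of $\alpha_k$ are the resulting jumps at the right endpoints of gaps. Start with the single gap $I$, and with $\alpha_1(0)=x$, $\alpha_1(1)=x'$.

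To obtain $\alpha_{k+1}$, modify $\alpha_k$ on each gap $[a,b]$ as follows. Choose a chain \eqref{chain} for $\sim$ and points $p_i\in R_i$ with $p_0\in P$ and $p_l\in P'$. On the first third of $[a,b]$ use a path in $P$ from $\alpha_k(a)$ to $p_0$. On the last third use a path in $P'$ from $p_l$ to $\alpha_k(b)$. Divide the middle third into $l$ new gaps whose endpoints are sent to $p_0,\dots,p_l$.

The uniform distance from $\alpha_k$ to $\alpha_{k+1}$ is at most $5\cdot2^{-k}$, and so is each jump of $\alpha_k$. Hence the $\alpha_k$ take values in the compact metric space $M(x,5)$ and converge uniformly to a continuous path from $x$ to $x'$.
\end{proof}

\subsection{Modifying a filling}

Only at this point do we choose a filling of $\gamma$. Take an open refinement $\scrv$ of $\scrv_1$ such that, for every $j$, each member meeting $M(j,12)$ is $\scrv_{n_j+1}$-small. By Lemma \ref{fill}, there is a $\scrv$-fine filling $f:V\to X$. The finite set $f(V)$ meets only finitely many balls $M(j,12)$. Choose $n\geq1$ with $n\geq n_j$ for all the corresponding $j$.

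We will construct functions $r_n,\dots,r_1:V\to V$, in that order, and put
\[
f_{n+1}=f,\qquad f_k=f_{k+1}\circ r_k.
\]
All the $f_k$ take values in $f(V)$. A \emph{$k$-path} is an edge path whose image under $f_{k+1}$ is $\scrv_k$-small. A vertex $w$ is \emph{$k$-anchored} if $w\in\partial V$ or $f_{k+1}(w)\in Y_k$.

\begin{lemma}\label{modify}
The functions $r_k$ can be chosen to fix $\partial V$ pointwise and to satisfy the following conditions.
\begin{enumerate}
\item For each edge $vw$, either $r_k$ fixes $v$ and $w$, or a $k$-path joins $r_k(v)$ to $r_k(w)$.
\item If $k\leq n_j$ and $f_k(v)\in M(j,9)$, then a $k$-path joins $r_k(v)$ to a $k$-anchored vertex. Moreover, for each neighbor $w$ of $v$, a $k$-path joins $r_k(v)$ to $r_k(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $f_{k+1}$ has been constructed. By (1) at the preceding stages, on each edge either $f_{k+1}$ agrees with $f$ or its image is $\scrv_{k+1}$-small. The choice of $\scrv$ therefore gives:
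\begin{itemize}
\item[$(*)$] If $k\leq n_j$ and the $f_{k+1}$-image of an edge meets $M(j,12)$, then that image is $\scrv_{k+1}$-small.
\end{itemize}
In the rest of this proof, images are taken under $f_{k+1}$. Let the links be the edges together with all connected subsets of $V$ that have $\scrw_k$-small image. For each $j$ with $k\leq n_j$, put
\[
E_j=\partial V\cup f_{k+1}^{-1}(X\setminus N_{j,k}).
\]
We check that $E_j$ is an exit set. By $(*)$ and (d), Lemma \ref{discrete} applies to any quadrilateral. If the edge path it provides starts in $E_j$, then the quadrilateral meets $E_j$. Otherwise the image of that path lies in $M(j,12)$, so the path is a link by (b). This link joins two opposite sides or joins the quadrilateral to $E_j$.

Let $r_k$ be given by Lemma \ref{retract} for these exit sets. Consider a chain of at most $11$ links starting at a vertex with image in $M(j,11)$, where $k\leq n_j$. Every link in the chain has $\scrw_k$-small image. Indeed, if this holds for the links before a given one, then (a) shows that the image of the given link meets $M(j,12)$. If that link is an edge, we apply $(*)$, and otherwise there is nothing to prove.

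A vertex outside $E_j$ has its image in $M(j,11)$. So (1) follows from Lemma \ref{retract}(2) and (a). In the situation of (2), Lemma \ref{retract}(1) and (a) give a $k$-path from $r_k(v)$ to a vertex of $E_j$. The image of this vertex lies in $M(j,10)$, so the vertex is $k$-anchored. The last assertion follows from (1) and $(*)$.
\end{proof}

\begin{lemma}\label{realize}
Suppose that two $1$-anchored vertices $w,w'$ are joined by an edge path whose $f_2$-image has diameter at most $3/2$ and lies in $M(j,5)$. Then $f_2(w)$ and $f_2(w')$ are joined by a path in $X$ of diameter at most $10$.
\end{lemma}

\begin{proof}
Note that $n_j\leq n$. For $2\leq k\leq n_j$ and each $v$ with $f_k(v)\in M(j,9)$, choose a $k$-anchored vertex $e_k(v)$ joined to $r_k(v)$ by a $k$-path. Take $e_k(v)=v$ when $v\in\partial V$.

For $1\leq k\leq n_j$ and each $k$-anchored $v$ with $f_{k+1}(v)\in M(j,9)$, choose $P_k(v)\in\scrp_k$ containing $f_{k+1}(v)$. When $k<n_j$, we also require
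\begin{equation}\label{anchor}
f_{k+2}(e_{k+1}(v))\in P_k(v).
\end{equation}
This is possible. If $v\in\partial V$, both points equal $\gamma(v)$. Otherwise they are the $f_{k+2}$-images of the ends of a $(k+1)$-path, and $f_{k+1}(v)\in Y_k$, so (d) applies.

We prove the following claim by downward induction on $k\leq n_j$.

\smallskip
\emph{If $k$-anchored vertices $v,v'$ are joined by an edge path whose $f_{k+1}$-image has diameter at most $3\cdot2^{-k}$ and lies in $M(j,9-3\cdot2^{-k})$, then $P_k(v)\sim_{n_j-k}P_k(v')$.}
\smallskip

For $k=n_j$ this is immediate from the definition of $\sim_0$. Let $k<n_j$, and write the path as $v=v_0,\dots,v_l=v'$ with $l\geq1$. Put $u_i=e_{k+1}(v_i)$. By Lemma \ref{modify}(2), consecutive terms of
\[
u_{i-1},\quad r_{k+1}(v_{i-1}),\quad r_{k+1}(v_i),\quad u_i
\]
are joined by $(k+1)$-paths. The $f_{k+2}$-image of their concatenation has diameter at most $3\cdot2^{-k-1}$ and contains $f_{k+1}(v_i)$. Hence it lies in $M(j,9-3\cdot2^{-k-1})$. By induction, the sets $R_i=P_{k+1}(u_i)$ satisfy $R_{i-1}\sim_{n_j-k-1}R_i$.

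By \eqref{anchor}, $R_0$ meets $P_k(v)$ and $R_l$ meets $P_k(v')$. Every point of $R_i$ is within $2^{-k}$ of $f_{k+1}(v_i)$. The union of $P_k(v)$, $P_k(v')$ and the $R_i$ therefore has diameter at most $5\cdot2^{-k}$. This verifies \eqref{chain} and proves the claim.

The case $k=1$ and Lemma \ref{depth} complete the proof.
\end{proof}

\subsection{$\ker\Psi_X\subseteq\spu$}

\begin{proof}[Proof of Theorem \ref{main}]
We define $e:V\to V$ as follows. If $d(f_1(v),F)\leq2$, then $f_1(v)\in M(j,3)$ for some $j$. In this case use Lemma \ref{modify}(2) to choose a $1$-anchored vertex $e(v)$ joined to $r_1(v)$ by a $1$-path, with $e(v)=v$ if $v\in\partial V$. For every other $v$, put $e(v)=r_1(v)$. Then $f^*=f_2\circ e$ is a filling of $\gamma$.

Let $vw$ be an edge. Every edge has $\scrv_1$-small image under $f$, and hence under $f_2$, by Lemma \ref{modify}(1). The same statement now shows that a $1$-path joins $r_1(v)$ to $r_1(w)$. Thus $e(v)$ and $e(w)$ are joined by an edge path $\lambda$ whose $f_2$-image has diameter at most $3/2$ and contains $f_1(v)$ and $f_1(w)$.

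If both of these points are within distance $2$ of $F$, then the ends of $\lambda$ are $1$-anchored and $f_2(\lambda)\subseteq M(j,5)$ for some $j$. Lemma \ref{realize} joins $f^*(v)$ to $f^*(w)$ by a path of diameter at most $10$.

Otherwise $f_2(\lambda)$ is at distance more than $1/2$ from $F$. The image of each edge of $\lambda$ then lies in a member of $\scrv_1$ that misses $F$ and so is good. Concatenating the resulting paths, we join $f^*(v)$ to $f^*(w)$ by a path of $d_0$-diameter at most $7/2$.

Since $d_0\leq d$, Lemma \ref{net} applies to $f^*$ and gives $[\gamma]\in\spu$. The cover $\scru$ was arbitrary, so $[\gamma]\in\spx$.
\end{proof}

Combining this with Theorem \ref{cohdim} gives a criterion in familiar terms.

\begin{corollary}\label{dimone}
Let $X$ be locally compact and metrizable. Suppose that $\dim B(X)\leq1$, or more generally that every compact $A\subseteq B(X)$ satisfies $\dim_GA\leq1$ for some $G\neq0$. Then $\ker\Psi_X=\spx$. In particular, $\Psi_X$ is injective if and only if $\spx=1$.
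\end{corollary}

\begin{example}
Corollary \ref{dimone} applies to every path connected metrizable compactification of a manifold, or of a locally finite polyhedron, whose remainder has rational dimension at most one. It also applies to the space $Y$ of \cite{FRVZ}, in which a rotated sine curve accumulates on its axis. There the Spanier group is nontrivial, so the corollary covers spaces that are neither locally path connected nor $\pi_1$-shape injective.
\end{example}

\section{A characterization of removable compacta}

\begin{theorem}\label{removable}
The following are equivalent for a compactum $A$.
\begin{enumerate}
\item $A$ is thin.
\item $\ker\Psi_X=\spx$ for every path connected compactum $X$ containing a copy of $A$ with $B(X)\subseteq A$.
\end{enumerate}
\end{theorem}

To show that a loop lies outside the Spanier group, we use circle-valued functions that need not be continuous.

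\begin{lemma}\label{detect}
Let $u:X\to S^1$ be a function and $\scru$ an open cover of $X$. Suppose that the restriction of $u$ to each path component of each member of $\scru$ is continuous and not surjective. Then $[\alpha]\mapsto\deg(u\circ\alpha)$ is a well-defined homomorphism $\pi_1(X,x_0)\to\mathbb Z$ that vanishes on $\spu$.
\end{lemma}

\begin{proof}
A map from $I$ or $I^2$ to $X$ takes a neighborhood of each point into a path component of a member of $\scru$. Its composite with $u$ is therefore continuous, so the homomorphism is well defined. On a $\scru$-small loop, $u$ omits a value and has degree zero.
\end{proof}

The construction below is modeled on the space $Z$ of \cite{FRVZ}, in which a tube oscillates toward a cylinder. The squares of Lemma \ref{lift} take the place of the cylinder.

\begin{proof}[Proof of Theorem \ref{removable}]
Theorem \ref{main} shows that (1) implies (2). Conversely, suppose that $A\subseteq Q$ does not have the property in Definition \ref{thin}. Apply Lemma \ref{lift}, choosing each $N_n$ to be a finite union of compact convex sets.

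\smallskip
\emph{The space.} Let $T$ be the one-point compactification of $S^1\times[1,\infty)\times(0,1]$. Write its points as $[u,t,z]$, where $[u,t,0]$ denotes the point $*$ at infinity. Let $\bar t\in I$ be the distance from $t$ to the nearest odd integer. In $Q\times T$ consider $Q_*=Q\times\{*\}$ and the sets
\begin{align*}
X_0&=Q\times\bigl(\{[u,1,1]:u\in S^1\}\cup\{[1,1,z]:z\in I\}\bigr),\\
X_n&=\{(q,[e^{\pm\pi ix},t,z]):q\in N_n,\ n\leq t\leq n+1,\ (q,x,\bar t,z)\in L\}\quad(n\geq1).
\end{align*}
The set $X_0$ is a Peano continuum containing $Q_*$. For $n\geq1$, the set $X_n$ is the union of two continuous images of $L\cap(N_n\times I^3)$. Hence it is a finite union of Peano continua, which we call \emph{pieces}.

Let $X$ be the union of $X_0$ and all pieces connected to $X_0$ by a finite chain of intersecting pieces. Every neighborhood of $A\times\{*\}$ contains all but finitely many pieces. Thus $X$ is a path connected compactum with $B(X)\subseteq A\times\{*\}$. Fix $q_0\in Q$, let $\gamma(u)=(q_0,[u,1,1])$ for $u\in S^1$, and take $\gamma(1)$ as the basepoint.

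\smallskip
\emph{The class $[\gamma]$ lies in $\ker\Psi_X$.} For $1\leq m\leq n$, define $H_{m,n}:S^1\times I\to X_m$ by
\[
H_{m,n}(e^{\pm\pi ia},b)=\bigl(\phi_n(a,b),[e^{\pm\pi ix_n(a,b)},t,z_n(a,b)]\bigr),\qquad a,b\in I,
\]
where the signs agree and $t\in[m,m+1]$ is determined by $\bar t=y_n(a,b)$. The two formulas agree at $a=0,1$ by Lemma \ref{lift}(1). More precisely, the values lie in $X_m\cup Q_*$, since $\phi_n(a,b)\in N_n\subseteq N_m$ whenever $z_n(a,b)>0$; we regard $H_{m,n}$ as a map into this union.

The end loops of $H_{m,n}$ lie at $t=m$ and $t=m+1$. For $m<n$, the latter is also an end loop of $H_{m+1,n}$. The loop at $t=1$ lies in $Q\times\{[u,1,1]:u\in S^1\}$ and has degree one in $u$, so it is freely homotopic to $\gamma$ in $X_0$. Concatenate these homotopies, with alternating directions. The image is connected and lies in the union of $X_0$ and finitely many pieces, so it lies in $X$. Hence $\gamma$ is freely homotopic in $X$ to a loop $\gamma_n$ at $t=n+1$.

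Let $\gamma_n'$ be the projection of $\gamma_n$ to the contractible compactum $Q_*$. The uniform distance between $\gamma_n$ and $\gamma_n'$ tends to zero. If $p$ maps $X$ to a polyhedron, then for large $n$ the loops $p\gamma_n$ and $p\gamma_n'$ are close with respect to the cover by open stars, and so are homotopic. Therefore $p\gamma$ is null-homotopic.

\smallskip
\emph{The class $[\gamma]$ does not lie in $\spx$.} The coordinates $u,t,z$ are continuous on $X\setminus Q_*$. Set $u=1$ and $z=0$ on $Q_*$. By Lemma \ref{lift}(3), we have $u=1$ at every point of $X$ with $z\leq1/2$.

The compactum
\[
L'=\{(q,e^{\pm\pi ix},y,z):(q,x,y,z)\in L\}
\]
projects finite-to-one to $Q$. So there is $\eta>0$ such that, along any path in $L'$ whose projection to $Q$ has diameter less than $\eta$, each of the other three coordinates has range of diameter less than $1/8$. Otherwise a Hausdorff limit of images of paths would be a nondegenerate continuum in a fiber.

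Consider a path in $X$ whose projection to $Q$ has diameter less than $\eta$, and which starts at a point with $z\geq1/2$ and $t=t_0\geq2$. The compact set
\[
K=X\cap\{z\geq1/4,\ |t-t_0|\leq1/2\}
\]
misses $X_0$. As long as the path stays in $K$, its coordinates $(q,u,\bar t,z)$ describe a path in $L'$. Hence $z>3/8$ and $|t-t_0|<1/4$ along that part of it. The path therefore never leaves $K$, and $u$ stays within $1/8$ of its initial value.

Cover $Q_*$ by the open subsets of $X$ of the form
\[
U=\{q\in G\}\setminus\{z\geq1/2,\ t\leq2\},
\]
where $G\subseteq Q$ is open with $\diam G<\eta$. If $z<1/2$ throughout a path component of $U$, then $u=1$ on it. Any other path component contains a point with $z\geq1/2$ and $t>2$. By the preceding paragraph it misses $Q_*$, and $u$ is continuous and not surjective on it. Complete the cover with open subsets of $X\setminus Q_*$ on which $u$ is not surjective. Since $\deg(u\gamma)=1$, Lemma \ref{detect} shows that $[\gamma]\notin\spx$.
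\end{proof}

\begin{remark}\label{embedding}
The proof shows that (2) implies the property in Definition \ref{thin} for every embedding of $A$ in $Q$. Hence that property does not depend on the embedding.
\end{remark}

\section{Singular sets in general paracompact spaces}

If nothing is assumed about neighborhoods of the singular set, the theorem of Brazas and Fabel can still be improved, but by less.

\begin{theorem}\label{zerodim}
Let $X$ be paracompact Hausdorff. If every closed subset of $X$ contained in $B(X)$ has covering dimension at most zero, then $\ker\Psi_X=\spx$.
\end{theorem}

\begin{proof}
Let $[\gamma]\in\ker\Psi_X$, let $\scru$ be an open cover, and take $d_0$ and $F$ as in \eqref{F}. Since $F$ is paracompact and $\dim F\leq0$, every open cover of $F$ has a refinement by disjoint relatively open sets. Such sets form a discrete family of closed subsets of $X$. By collectionwise normality, $F$ is covered by pairwise disjoint open sets $G_i\subseteq X$ of $d_0$-diameter at most $1$. Choose an open set $N\supseteq F$ with $\overline N\subseteq\bigcup_iG_i$.

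The image of $\gamma$ is closed and locally path connected. So there is an open cover $\scrv$, by sets of $d_0$-diameter at most $1$, such that each member
\begin{enumerate}
\item has good intersection with the image of $\gamma$;
\item is good or is contained in $N$;
\item is contained in some $G_i$ if it meets $N$.
\end{enumerate}
Take a $\scrv$-fine filling $f$. Let $C$ be the component of $\partial V\cup f^{-1}(X\setminus N)$ that contains $\partial V$. By (1) and (2), every edge in $C$ has good image.

Let $H$ be a component of $V\setminus C$. Both $H$ and $V\setminus H$ are connected, so both have connected rims by Lemma \ref{rim}. The rim of $V\setminus H$ consists of vertices outside $C$ that are adjacent to $C$, so $f$ maps it into $N$. By (3), this rim and all its neighbors are mapped into a single $G_i$. Hence the rim of $H$ is a connected subset of $C$ with image in $G_i$. The images of any two of its vertices are therefore joined by a path of $d_0$-diameter at most $3$.

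Let $r$ fix $C$ and send each such $H$ to one vertex of its rim. Lemma \ref{net} applies to $f\circ r$ and gives $[\gamma]\in\spu$.
\end{proof}

\begin{theorem}\label{zeroconverse}
For every compactum $A$ with $\dim A\geq1$, there is a path connected separable metric space $X\supseteq A$ with $B(X)\subseteq A$ and $\ker\Psi_X\neq\spx$.
\end{theorem}

\begin{proof}
Embed $A$ in $Q$ and choose distinct points $a,b$ in a subcontinuum of $A$. For $n\geq2$, take a loop $\beta_n:S^1\to Q$ in the $1/n$-neighborhood of $A$ with $\beta_n(1)=a$ and $\beta_n(-1)=b$. Let $e_2,e_3,\dots$ be orthonormal vectors in $\ell^2$. Define $X\subseteq Q\times\mathbb C\times\ell^2$ to be the union of $X_0=Q\times(S^1\cup[0,1])\times\{0\}$ and the annuli
\[
X_n=\Bigl\{\Bigl(\beta_n(u),\frac ut,\frac{t-1}{t^2}\,e_n\Bigr):u\in S^1,\ 1\leq t\leq n\Bigr\},\qquad n\geq2.
\]
Write $q,w$ for the first two coordinates, and identify $A$ with its copy in $Q_*=Q\times\{0\}\times\{0\}$.

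Each $X_n\setminus X_0$ is open in $X$ and locally path connected. Near a point with $|w|=1$, decreasing $t$ gives short paths from all the annuli into $X_0$, so $X$ is locally path connected there. Every other point of $X_0\setminus A$ has a neighborhood that misses all the annuli. Thus $B(X)\subseteq A$.

The loop $\gamma(u)=(a,u,0)$ is freely homotopic to the end $t=n$ of each annulus $X_n$. The uniform distances from these end loops to their projections in $Q_*$ tend to zero. As in the proof of Theorem \ref{removable}, it follows that $[\gamma]\in\ker\Psi_X$.

Define $u=w/|w|$ off $Q_*$ and $u=1$ on $Q_*$. Cover $Q_*$ by sets $U=\{q\in G,\ |w|<1\}$, where $G$ is open in $Q$ and does not contain both $a$ and $b$. Each $U\cap X_n$ is open and closed in $U$. So a path component of $U$ lies either in $X_0$, and then $u=1$ on it, or in one annulus, and then $u$ is continuous on it and omits $1$ or $-1$. Complete the cover with open subsets of $X\setminus Q_*$ on which $u$ is not surjective. Lemma \ref{detect} gives $[\gamma]\notin\spx$.
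\end{proof}

Taking $A$ to be an arc shows that the word ``compact'' cannot be dropped from the hypothesis on neighborhoods in Theorem \ref{main}. Neither can the word ``metrizable.''

\begin{example}
Let $\mathbb L$ be the compact long segment with endpoints $0$ and $\omega_1$. Form $X$ from $S^1\times\mathbb L$ by collapsing $S^1\times\{0\}$ to a point $v$ and attaching an arc from $v$ to $(1,\omega_1)$. This is a path connected compact Hausdorff space, and $B(X)$ is the circle $C=S^1\times\{\omega_1\}$.

The loop around $C$ is a uniform limit of a net of null-homotopic loops, so its class lies in $\ker\Psi_X$. Let $u$ be the first coordinate on $C$, and let $u=1$ elsewhere. No nonconstant path in $\mathbb L$ reaches $\omega_1$. Hence Lemma \ref{detect} applies to the cover consisting of $X\setminus C$ and the sets $X\setminus\{v,c\}$, $c\in C$. It shows that the class of this loop does not lie in $\spx$.
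\end{example}

\end{document}
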